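\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\D}{\mathfrak D}
\newcommand{\ua}{\boldsymbol{\alpha}}
\newcommand{\ub}{\boldsymbol{\beta}}
\newcommand{\ug}{\boldsymbol{\gamma}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\ps}[1]{[\![#1]\!]}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
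\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Galois groups of hypergeometric series modulo $p$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caruso, Fürnsinn and Vargas-Montoya proved that, for large primes $p$, the reduction modulo $p$ of a $p$-integral hypergeometric series ${}_nF_{n-1}$ has a Galois group which embeds into $\GL_n$ of a residue field of an explicit number field. We give a short proof of this theorem, using only a congruence for Pochhammer symbols and the fact that the hypergeometric equation has order $n$. It applies to every prime which does not divide the denominators of the parameters.

We then turn to Gaussian hypergeometric series and recover the finer description of their Galois groups, without the computer verification on which it relied.
\end{abstract}

\setcounter{tocdepth}{2}
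\tableofcontents

\section{Introduction}

A transcendental power series with rational coefficients may become algebraic once it is reduced modulo a prime. Furstenberg~\cite{Fu67} and Deligne~\cite{De84} showed that diagonals behave in this way. A second source of examples is the family of hypergeometric series
\[
f(x) = {}_nF_{n-1}(\ua,\ub;x) = \sum_{k=0}^\infty h_k x^k,
\qquad
h_k \coloneqq \frac{(\alpha_1)_k\cdots(\alpha_n)_k}{(\beta_1)_k\cdots(\beta_{n-1})_k\, k!},
\]
where $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$. Throughout, the parameters $\alpha_i,\beta_j$ are rational numbers outside $\{0,-1,-2,\ldots\}$, and $d$ is their least common denominator.

The algebraicity of $f \bmod p$ was first approached through Frobenius structures on the hypergeometric equation. Making an argument of Christol~\cite{Chr86a} effective, Vargas-Montoya~\cite{Var21} bounded its degree by $p^{n^2\varphi(d)}$ when no top parameter differs from a bottom parameter by an integer. He later constructed explicit annihilating polynomials~\cite{Var24}. In~\cite{CFV25}, Caruso, Fürnsinn and Vargas-Montoya asked for the Galois group of $f\bmod p$, and found that it is controlled by a number field. Let
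\[
D\subseteq(\Z/d\Z)^\times\simeq\Gal\big(\Q(\zeta_d)/\Q\big)
\]
be the group of those $\lambda$ such that multiplication by $\lambda$ permutes the $\alpha_i$ modulo $\Z$ and permutes the $\beta_j$ modulo $\Z$, and let $K$ be its fixed field. Parameters are counted with multiplicity here, as in \cite[Subsection~3.2]{CFV25}; Remark~\ref{rem:multiset} shows that this is necessary.

In Section~\ref{sec:main}, we prove the following theorem.

\begin{thmintro}\label{thm:main}
Let $p$ be a prime number such that $p\nmid d$ and $f\in\Zp\ps x$. Let $\pp$ be a prime of $K$ above $p$, with residue field $k_\pp$ of cardinality $q$. Then $f\bmod p$ is a root of a nonzero polynomial
\[
Z(Y)=c_0(x)Y+c_1(x)Y^q+\cdots+c_n(x)Y^{q^n},\qquad c_i(x)\in\Fp[x].
\]
Consequently, its Galois group over $k_\pp(x)$ embeds into $\GL_n(k_\pp)$.
\end{thmintro}

For $p>2d\cdot\max\{|\alpha_i|+1,|\beta_j|+1\}$, this is \cite[Theorem~1.1]{CFV25}. The proof given there combines Christol's valuation estimates, a basis of solutions of the hypergeometric equation in characteristic $p$, congruences from~\cite{Var24}, the analysis of a graph of relations, and Katz' equivalence between Frobenius modules and Galois representations. More recently, Caruso and Fürnsinn~\cite{CF26} gave an algorithmic proof of algebraicity, valid for all parameters and all primes of good reduction. They show that the sections $\sum_k h_{r+pk}x^k$ are, modulo $p$, monomial multiples of hypergeometric series, and they iterate this to obtain a finite system of relations.

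We also work with sections, but we do not iterate, and we count dimensions in characteristic zero. The key observation is that, for every large power $Q$ of $q$, all the sections $\sum_k h_{r+Qk}x^k$ are congruent to elements of \emph{one} $\Q(x)$-vector space of dimension at most $n$, spanned by the derivatives of a single auxiliary hypergeometric series. The theorem then reduces to the fact that $n+1$ vectors of such a space are dependent. In particular, we never have to find out which sections vanish modulo $p$, and small primes or integer differences between parameters need no special treatment. On the other hand, we do not address the refinement of \cite[Subsection~3.2]{CFV25} in which $n$ is replaced by the width of their graph.

The separate ingredients are known. Lemma~\ref{lem:poch} is a version for prime powers of the multiplicative congruence of \cite[Subsection~3.2]{CF26}, and congruences of this kind go back to Dwork~\cite{Dw69}. Passing from sections to a linearized polynomial is the method of~\cite{CKMR80}; see also~\cite{ABC26}. Reducing modulo $p$ a linear relation found in characteristic zero is also how Frobenius structures are used in~\cite{Chr86a,Var21}.

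In Section~\ref{sec:gauss}, which is not needed for Theorem~\ref{thm:main}, we consider the case $n=2$, $\beta_1=1$ and $\alpha_1,\alpha_2\notin\Z$. Write $K^+=K\cap\R$ and let $m$ be the denominator of $\alpha_1+\alpha_2$. Since $D$ fixes $\alpha_1+\alpha_2$ modulo $\Z$, we have $\zeta_m\in K$. Following~\cite{CFV25}, we put $G\coloneqq K^\times$ if $K=K^+$, and otherwise
\[
G\coloneqq (K^+)^\times\cdot\langle\eta\rangle,\qquad
\eta\coloneqq\begin{cases}
\xi-\bar\xi \ \text{ for some } \xi\in K\setminus K^+ & \text{if } m=2,\\
1+\zeta_m & \text{if } m\neq2.
\end{cases}
\]
Let $G_\pp\subseteq k_\pp^\times$ be the reduction of the group of elements of $G$ which are units at $\pp$.

\begin{thmintro}\label{thm:gauss}
In this situation, for every prime number $p\nmid d$ and every prime $\pp$ of $K$ above $p$, we have
\[
\Gal\big(f\bmod p\mid k_\pp(x)\big)\subseteq G_\pp.
\]
Equality holds if $p>d$ and $p^2\bmod d$ lies in $\pm D$. In particular, it holds for all $p>d$ when $d\in\{2,3,4,5,6,8,10,12,24\}$.
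\end{thmintro}

This contains \cite[Theorem~1.2]{CFV25}, where equality is checked by computer for $d$ dividing $24$. Some lower bound on $p$, such as the one which that statement inherits from \cite[Theorem~1.1]{CFV25}, is needed for equality (Remark~\ref{rem:small}). We use Kummer theory and Euler's transformation as those authors do. Their computation is replaced by the remark that a truncated Gaussian series essentially determines its parameters through its roots.

\paragraph{Notation.}
We write $\N=\{0,1,2,\ldots\}$, $\zeta_d=\exp(2\mathbf i\pi/d)$, and $\Zp$ for the ring of rational numbers with denominator prime to $p$. The Galois group of a separable element is that of the field generated by its conjugates. We let $a_i$ and $b_j$ be the representatives in $(0,1]$ of $\alpha_i$ and $\beta_j$ modulo $\Z$.

The prime $p$ never divides $d$. Hence it is unramified in $K$, and its Frobenius is the class of $p$ in $(\Z/d\Z)^\times/D$. It follows that $q$ is the smallest power $p^\ell$, $\ell\geq1$, whose class modulo $d$ lies in $D$.

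\section{Annihilating polynomials of hypergeometric series}\label{sec:main}

\subsection{A congruence for Pochhammer symbols}

For $u,v\in\Q^\times$, we write $u\sim v$ when $u/v\in1+p\Zp$. This equivalence relation is compatible with products and quotients. Moreover, if $u\sim v$ and $u\in\Zp$, then $v\in\Zp$ and $u\equiv v\pmod p$.

\begin{lem}\label{lem:poch}
Let $\gamma\in\frac1d\Z\setminus(-\N)$ and let $Q>d|\gamma|$ be a power of $p$. Let $\gamma^*$ be the element of $\frac1d\Z\cap(0,1]$ such that $Q\gamma^*\equiv\gamma\pmod\Z$. For $0\leq r<Q$, set $\varepsilon=0$ if $\gamma+r\leq Q\gamma^*$, and $\varepsilon=1$ otherwise. Then
\[
(\gamma+r)_{Qk}\sim (Q!)^k\,(\gamma^*+\varepsilon)_k\qquad\text{for all }k\in\N.
\]
\end{lem}

\begin{proof}
The integer $Q\gamma^*-\gamma$ is positive, because $Q\gamma^*\geq Q/d>|\gamma|$. It is also less than $Q$: either $\gamma^*\leq1-\frac1d$ and we use $Q/d>|\gamma|$ again, or $\gamma^*=1$ and $\gamma$ is a positive integer. Therefore $Q(\gamma^*+\varepsilon)$ is one of the numbers $\gamma+r,\ldots,\gamma+r+Q-1$.

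We cut the product $(\gamma+r)_{Qk}$ into $k$ blocks of $Q$ consecutive factors. The block of index $j$, for $0\leq j<k$, contains the factor $Q(\gamma^*+\varepsilon+j)$. Its other factors are congruent to $1,\ldots,Q-1$ modulo $Q\Zp$, in some order. A factor congruent to $i$ is $\sim i$, since $Q/i\in p\Zp$ for $0<i<Q$. The product of the block is thus $\sim Q!\,(\gamma^*+\varepsilon+j)$.
\end{proof}

\subsection{Lifting the sections to characteristic zero}

We introduce the auxiliary series
\[
g(x)=\sum_{k=0}^\infty g_kx^k\in\Q\ps x,\qquad
g_k\coloneqq\frac{(a_1)_k\cdots(a_n)_k}{(b_1+1)_k\cdots(b_{n-1}+1)_k\,k!},
\]
which need not be $p$-integral. With $\theta=x\frac{d}{dx}$, it satisfies the hypergeometric equation
\[
\theta(\theta+b_1)\cdots(\theta+b_{n-1})\,g=x\,(\theta+a_1)\cdots(\theta+a_n)\,g,
\]
in which $\theta^n$ has the nonzero coefficient $1-x$. The space
\[
W\coloneqq\Q(x)\,g+\Q(x)\,\theta g+\cdots+\Q(x)\,\theta^{n-1}g
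\]
is therefore stable under $\theta$. In particular, it contains $P(\theta)g=\sum_kP(k)g_kx^k$ for every $P\in\Q[X]$.

\begin{prop}\label{prop:lift}
Assume that $f\in\Zp\ps x$, and let $Q>d\cdot\max\{|\alpha_i|,|\beta_j|,1\}$ be a power of $q$. For every $r\in\{0,\ldots,Q-1\}$, there exists $w_r\in W\cap\Zp\ps x$ such that
\[
\sum_{k=0}^\infty h_{r+Qk}\,x^k\equiv w_r(x)\pmod p.
\]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:poch} to each Pochhammer symbol in
\[
h_{r+Qk}=h_r\cdot\frac{(\alpha_1+r)_{Qk}\cdots(\alpha_n+r)_{Qk}}{(\beta_1+r)_{Qk}\cdots(\beta_{n-1}+r)_{Qk}\,(1+r)_{Qk}}.
\]
Since $Q\bmod d$ lies in $D$, the $\alpha_i^*$ are the $a_i$ in some order, and the $\beta_j^*$ are the $b_j$ in some order. For $\gamma=1$, we have $\gamma^*=1$ and $\varepsilon=0$. The powers of $Q!$ cancel, and we find $\varepsilon_i,\delta_j\in\{0,1\}$, independent of $k$, such that
\[
h_{r+Qk}\sim h_r\cdot\frac{(a_1+\varepsilon_1)_k\cdots(a_n+\varepsilon_n)_k}{(b_1+\delta_1)_k\cdots(b_{n-1}+\delta_{n-1})_k\,k!}.
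\]
By the identity $(c+1)_k=(1+k/c)\,(c)_k$, the right-hand side equals $P(k)g_k$, where
\[
P(X)\coloneqq h_r\prod_{i\,:\,\varepsilon_i=1}\Big(1+\frac X{a_i}\Big)\prod_{j\,:\,\delta_j=0}\Big(1+\frac X{b_j}\Big).
\]
As $h_{r+Qk}\in\Zp$, it follows that $P(k)g_k$ lies in $\Zp$ and is congruent to $h_{r+Qk}$ modulo $p$. We take $w_r=P(\theta)g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We fix an integer $N$ such that $q^{N-n}>d\cdot\max\{|\alpha_i|,|\beta_j|,1\}$. For $0\leq i\leq n$, Proposition~\ref{prop:lift} with $Q=q^{N-i}$ provides series $w_{i,r}\in W\cap\Zp\ps x$ such that $f(x)\equiv\sum_{r<Q}x^rw_{i,r}(x^Q)\pmod p$. Substituting $x^{q^i}$ for $x$, we get
\[
f(x)^{q^i}\equiv f\big(x^{q^i}\big)\equiv y_i(x)\pmod p,
\qquad\text{where}\quad
y_i(x)\coloneqq\sum_{r=0}^{q^{N-i}-1}x^{rq^i}\,w_{i,r}\big(x^{q^N}\big)\in\Zp\ps x.
\]
The $n+1$ series $y_0,\ldots,y_n$ all lie in the $\Q(x)$-span of the $n$ series $(\theta^jg)(x^{q^N})$, $0\leq j<n$. Hence they satisfy a nontrivial relation $c_0y_0+\cdots+c_ny_n=0$. After scaling, we may assume that the $c_i$ lie in $\Z[x]$ and are not all divisible by $p$. Reducing this relation modulo $p$ gives the polynomial $Z(Y)$.

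The algebraic series $f\bmod p$ is separable over $\Fp(x)$, because the extension $\Fp(\!(x)\!)/\Fp(x)$ is separable. Its conjugates over $k_\pp(x)$ are roots of $Z(Y)$, and these roots form a $k_\pp$-vector space with at most $q^n$ elements. So the conjugates span a $k_\pp$-vector space of dimension at most $n$, on which the Galois group acts linearly and faithfully. \qed

\section{Gaussian series with bottom parameter $1$}\label{sec:gauss}

We now place ourselves in the situation of Theorem~\ref{thm:gauss}. Let $k_\pp^+$ be the residue field of $K^+$ below $\pp$. Its cardinality $s$ is the smallest power $p^\ell$, $\ell\geq1$, lying in $\pm D$. There are two cases, and we define $e\in\Q$ and its denominator $\mu$ accordingly:
\begin{itemize}
\item if $s\in D$, then $q=s$, and we set $e=0$ and $\mu=1$;
\item if $s\notin D$, then $-s\in D$ and $q=s^2$, and we set $e=s(a_1+a_2-1)$ and $\mu=m$.
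\end{itemize}
Since $k_\pp^\times$ is cyclic, comparing two of its subgroups amounts to comparing their orders.

\subsection{The order of $G_\pp$}

\begin{lem}\label{lem:Gp}
The group $G_\pp$ has order $(s-1)\mu$.
\end{lem}

\begin{proof}
The group $G_\pp$ contains $(k_\pp^+)^\times$, which settles the case $q=s$. If $q=s^2$, then $K\neq K^+$, and complex conjugation stabilizes $\pp$ and acts on $k_\pp$ by $y\mapsto y^s$. In both cases of the definition of $\eta$, we have $\eta/\bar\eta=\zeta_m$. Thus $z/\bar z$ is a power of $\zeta_m$ for all $z\in G$. It equals $\zeta_m$ for $z=p^j\eta$, which is a unit at $\pp$ for a suitable $j\in\Z$. Therefore $y\mapsto y^{1-s}$ maps $G_\pp$ onto the group generated by $\zeta_m\bmod\pp$, which has order $m$. The kernel is $(k_\pp^+)^\times$.
\end{proof}

\subsection{The upper bound}

For $\gamma\in\Zp$ and a power $Q$ of $p$, let $\D_Q(\gamma)\in\Zp$ be defined by the condition that $t=Q\,\D_Q(\gamma)-\gamma$ lies in $\{0,\ldots,Q-1\}$. This is an iterate of the Dwork map. We have $\D_Q(\gamma)=\gamma^*$ under the hypotheses of Lemma~\ref{lem:poch}. The same holds for every $Q$ when $\gamma\in\frac1d\Z\cap(0,1)$, since then $-1<Q\gamma^*-\gamma<Q$.

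For a pair $\ug\in\Zp^2$, let $F_{\ug}\in\Fp\ps x$ be the reduction of $\sum_k\frac{(\gamma_1)_k}{k!}\frac{(\gamma_2)_k}{k!}x^k$, and let $T_{\ug,Q}$ be the sum of its terms of degree less than $Q$. Comparing coefficients in $(1-x)^{-\gamma}\equiv(1-x)^t(1-x^Q)^{-\D_Q(\gamma)}$ gives Lucas' congruence
\[
\frac{(\gamma)_{r+Qk}}{(r+Qk)!}\equiv\frac{(\gamma)_r}{r!}\cdot\frac{(\D_Q(\gamma))_k}{k!}\pmod p\qquad(0\leq r<Q),
\]
whence
\begin{equation}\label{eq:lucas}
F_{\ug}=T_{\ug,Q}\cdot F_{\D_Q(\ug)}^{\,Q}.
\end{equation}
We shall also use Euler's transformation \cite[Theorem~2.2.5]{AAR99}, which gives
\begin{equation}\label{eq:euler}
F_{1-\ug}=(1-x)^{\gamma_1+\gamma_2-1}F_{\ug},\qquad\text{where } 1-\ug=(1-\gamma_1,1-\gamma_2).
\end{equation}

Let $\ba=(a_1,a_2)$ and $F=F_{\ba}$. For a large power $Q$ of $q$, both $\D_Q(\ua)$ and $\D_Q(\ba)$ are equal to $\ba$ up to order. By~\eqref{eq:lucas}, $F_{\ua}/F$ is then a rational function, and we may replace $f\bmod p=F_{\ua}$ by $F$. Moreover $F^{1-q}=T_{\ba,q}$. By Kummer theory, $\sigma\mapsto\sigma(F)/F$ identifies $\Gal(F\mid k_\pp(x))$ with the subgroup of $k_\pp^\times$ of order $\nu$, where $\nu$ generates the group of integers $j$ such that $F^j\in k_\pp(x)$.

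Up to order, $\D_s(\ba)$ is $\ba$ if $s\in D$, and is $1-\ba$ otherwise. In both cases, \eqref{eq:lucas} and~\eqref{eq:euler} yield
\begin{equation}\label{eq:key}
F^{1-s}=T\cdot(1-x)^e,\qquad\text{where } T\coloneqq T_{\ba,s}.
\end{equation}
Hence $\nu$ divides $(s-1)\mu$. With Lemma~\ref{lem:Gp}, this proves the inclusion of Theorem~\ref{thm:gauss}.

\subsection{The lower bound}

For $\ug\in\big(\frac1d\Z\cap(0,1)\big)^2$, we write $B_{\ug}=T_{\ug,p}$, and we let $\mathcal R(\ug)$ be the set of roots of $B_{\ug}$ in $\bar\F_p\setminus\{1\}$. In the next lemma, the simplicity of the roots comes from a classical argument of Igusa, also used in~\cite{CFV25}.

\begin{lem}\label{lem:roots}
Assume that $p>d$. Then $\mathcal R(\ug)$ is nonempty and consists of simple roots of $B_{\ug}$. If $\mathcal R(\ug)=\mathcal R(\ug')$, then $\ug'$ is equal to $\ug$ or to $1-\ug$, up to order.
\end{lem}

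\begin{proof}
Let $u_i=p\,\D_p(\gamma_i)-\gamma_i$ be the residue of $-\gamma_i$ modulo $p$, so that $B_{\ug}=\sum_k\binom{u_1}k\binom{u_2}kx^k$. The numbers $0,\frac1d,\ldots,\frac dd$ are distinct modulo $p$. Hence $1\leq u_i\leq p-2$, and $u_i$ determines $\gamma_i$.

Replacing $\ug$ by $1-\ug$ changes $u_i$ into $p-1-u_i$ and $\D_p(\ug)$ into $1-\D_p(\ug)$. By~\eqref{eq:lucas} and~\eqref{eq:euler},
\[
B_{\ug}=(1-x)^{u_1+u_2+1-p}\,B_{1-\ug}.
\]
This replacement therefore affects neither the roots different from $1$ nor their multiplicities, and we may assume that $u_1+u_2<p$. We normalize $\ug'$ in the same way.

Now $B=B_{\ug}$ has degree $\min(u_1,u_2)\geq1$, with $B(0)=1$ and $B(1)=\binom{u_1+u_2}{u_1}\neq0$. It satisfies Gauss' equation
\[
x(1-x)B''+\big(1-(1-u_1-u_2)x\big)B'-u_1u_2B=0.
\]
At a root of multiplicity $j\geq2$, the first term would vanish to order exactly $j-2$, because $j<p$, and the other two to a higher order. So all roots are simple, and $B=\prod_{\rho\in\mathcal R(\ug)}(1-x/\rho)$. Consequently, $\mathcal R(\ug)$ determines $\deg B=\min(u_1,u_2)$ and $B'(0)=u_1u_2\bmod p$. These determine $u_1$ and $u_2$ up to order.
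\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gauss}]
Assume that $p>d$ and $p^2\in\pm D$, so that $s=p$ or $s=p^2$. We claim that $T$ has a root $\rho\neq1$ of multiplicity $1$ or $p$. If $s=p$, then $T=B_{\ba}$ and this follows from Lemma~\ref{lem:roots}. If $s=p^2$, then \eqref{eq:lucas} gives $T=B_{\ba}B_{\ba'}^{\,p}$ with $\ba'=\D_p(\ba)$. As $p\notin\pm D$, the lemma shows that $\mathcal R(\ba)\neq\mathcal R(\ba')$, and we take $\rho$ in exactly one of these two sets.

Let $R=F^\nu\in k_\pp(x)$. Raising~\eqref{eq:key} to the power $\nu\mu$ gives an identity between rational functions. Its valuations at $\rho$ and at $1$ yield
\[
(1-s)\val_\rho(R)=\nu\val_\rho(T),\qquad(1-s)\val_1(R)=\nu\big(\val_1(T)+e\big).
\]
By the first equality, $s-1$ divides $\nu$. By the second one, $e\nu/(s-1)$ is an integer. Thus $(s-1)\mu$ divides $\nu$, and the Galois group is $G_\pp$.

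Finally, every unit modulo $d$ has square $\pm1$ when $d$ divides $24$ or $10$.
\end{proof}

\subsection{Two remarks on the hypotheses}

\begin{rem}\label{rem:small}
Equality may fail for $p<d$. For $\ua=(\frac14,\frac34)$ and $p=3$, we have $K=\Q$ and $B_{\ua}=1$. Then $F=F^3$, so $F=1$, whereas $G_\pp=\F_3^\times$.
\end{rem}

\begin{rem}\label{rem:multiset}
Theorem~\ref{thm:main} would be false if multiplicities were ignored in the definition of $D$. Take
\[
\textstyle\ua=\big(\frac15,\frac15,\frac25,\frac35,\frac45,\frac17,\frac17,\frac27,\frac47\big),\qquad\ub=(1,\ldots,1),
\]
and an odd prime $p\equiv2\pmod{35}$. Multiplication by $p$ preserves the set underlying $\ua$ modulo $\Z$, but $q=p^{12}$. Formula~\eqref{eq:lucas} and the description of the Galois group by $\nu$ hold with the same proofs for nine top parameters.

Suppose that $F_{\ua}$ were a root of a nonzero polynomial $\sum_{i\leq9}c_i(x)Y^{p^i}$. Its conjugates $\zeta F_{\ua}$, with $\zeta^\nu=1$, would span an $\Fp$-vector space of dimension at most $9$. Then $\nu$ would divide $p^j-1$ for $j=4$ or $j=6$. Put $\ua'=\D_{p^j}(\ua)$ and $R=F_{\ua'}/F_{\ua}$. By~\eqref{eq:lucas}, both $R^{p^j}$ and $R^{q-1}=T_{\ua,q}/T_{\ua',q}$ are rational, hence so is $R$. The two truncations have degree less than $q-1$, which forces $R=1$. This is absurd, since the coefficient of $x$ in $F_{\ua'}$ is four times the nonzero coefficient of $x$ in $F_{\ua}$.
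\end{rem}

\begin{thebibliography}{CKMR80}

\bibitem[AAR99]{AAR99}
G.~E. Andrews, R.~Askey and R.~Roy. \emph{Special Functions}. Cambridge University Press, 1999.

\bibitem[ABC26]{ABC26}
B.~Adamczewski, A.~Bostan and X.~Caruso. Diagonals and algebraicity modulo $p$: a sharper degree bound. arXiv:2601.14920, 2026.

\bibitem[CF26]{CF26}
X.~Caruso and F.~Fürnsinn. Algorithms for algebraic and arithmetic attributes of hypergeometric functions. arXiv:2601.16105, 2026.

\bibitem[CFV25]{CFV25}
X.~Caruso, F.~Fürnsinn and D.~Vargas-Montoya. Galois groups of reductions modulo $p$ of $D$-finite series. arXiv:2504.09429, 2025.

\bibitem[Chr86]{Chr86a}
G.~Christol. Fonctions et éléments algébriques. \emph{Pacific J. Math.} 125 (1986), 1--37.

\bibitem[CKMR80]{CKMR80}
G.~Christol, T.~Kamae, M.~Mendès France and G.~Rauzy. Suites algébriques, automates et substitutions. \emph{Bull. Soc. Math. France} 108 (1980), 401--419.

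\bibitem[De84]{De84}
P.~Deligne. Intégration sur un cycle évanescent. \emph{Invent. Math.} 76 (1984), 129--143.

\bibitem[Dw69]{Dw69}
B.~Dwork. $p$-adic cycles. \emph{Publ. Math. IHÉS} 37 (1969), 27--115.

\bibitem[Fu67]{Fu67}
H.~Furstenberg. Algebraic functions over finite fields. \emph{J. Algebra} 7 (1967), 271--277.

\bibitem[Var21]{Var21}
D.~Vargas-Montoya. Algébricité modulo $p$, séries hypergéométriques et structures de Frobenius fortes. \emph{Bull. Soc. Math. France} 149 (2021). arXiv:1911.09486.

\bibitem[Var24]{Var24}
D.~Vargas-Montoya. Algebraicity modulo $p$ of generalized hypergeometric series ${}_nF_{n-1}$. arXiv:2204.13504.

\end{thebibliography}

\end{document}
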